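\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ub}{\overline{u}}
\newcommand{\xib}{\overline{\xi}}
\newcommand{\Wu}{\underline{W}}
\newcommand{\Tmax}{T_{max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{Blow-up of many solutions to a quasilinear parabolic-elliptic Keller--Segel system: arbitrary domains and the optimal exponent}
\author{Claude}
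\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study Neumann problems for chemotaxis systems modelled on
\begin{align*}
u_t&=\na\cdot((u+1)^{m-1}\na u)-\na\cdot(u(u+1)^{\sigma-1}\na v),\\
0&=\Delta v-v+u
\end{align*}
in smooth bounded domains $\Om\subset\R^N$, $N\ge3$, throughout the supercritical range $a:=1+\sigma-m>\frac2N$. We prove that
\begin{itemize}
\item in every domain, at every mass and without any symmetry, the initial data of unbounded solutions are dense in $L^p$ for $p<\min\{\frac{Na}2,\frac{2N}{N+2}\}$; at small mass this holds for $p<\frac N2\min\{a,1\}$, and at large mass generic smooth data blow up;
\item among radial data in a ball, density holds at every mass for $p<p_*$, where $p_*=\frac{Na}2$ if $\sigma>0$ and $p_*=\frac N2\min\{a,1\}$ if $\sigma\le0$;
\item for $p>p_*$, density fails at small mass.
\end{itemize}
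If $\sigma\le0$, all of these unbounded solutions blow up in infinite time.\\

\noindent\textbf{Keywords:} Keller--Segel; infinite time blow-up; nonradial solutions; stable steady states\\
\textbf{Math Subject Classification (2020):} 35B44, 35B35, 35K59, 35Q92, 92C17
\end{abstract}

\section{Introduction}

In the chemotaxis model
\begin{equation}\label{proto}
u_t=\na\cdot((u+1)^{m-1}\na u)-\na\cdot(u(u+1)^{\sigma-1}\na v),\qquad 0=\Delta v-v+u,
\end{equation}
cells spread by diffusion and gather by taxis. The number
\[a:=1+\sigma-m\]
measures the second effect against the first. If $a<\frac2N$, solutions are bounded in every smooth bounded domain. The converse, that $a>\frac2N$ produces many unbounded solutions, has been proved for radial solutions in a ball. Is blow-up still common when neither the domain nor the data have any symmetry? And how strong can the topology be in which the data of exploding solutions are dense? These are the two questions of this article. We first place them among the known results.

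For the \textbf{fully parabolic system}, with $v_t$ on the left of the second equation, $a<\frac2N$ gives boundedness \cite{TW12}, while for $a>\frac2N$ there are unbounded radial solutions \cite{W10}. They cannot blow up in finite time if $\sigma\le0$ \cite{W19}. In part of the range $\sigma>0$ finite-time blow-up is known \cite{CS12,CF}.

The \textbf{J\"ager--Luckhaus simplification}, where $-v$ is replaced by a constant, reduces in the radial setting to a scalar equation \cite{JL}. Radial blow-up is well understood there: see \cite{WD} for finite-time collapse, \cite{W24} for aggregation in infinite time, and \cite{DW}.

For the \textbf{parabolic-elliptic system} \eqref{proto}, Lankeit \cite[Theorem 1.4]{L} showed that if $\Om$ is a ball, $N\ge3$ and $a>\frac2N$, then radial data can be approximated by radial data of unbounded solutions in $L^p$ for
\begin{equation}\label{Lrange}
1\le p<\min\Big\{\frac{Na}2,\frac{2N}{N+2}\Big\}.
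\end{equation}
This is the result we improve. As in \cite{HW,W10}, its proof rests on a lower bound for the energy of steady states, and for $N\ge3$ that bound uses radial symmetry. Without symmetry, steady states may concentrate along submanifolds \cite{AP}. Nonradial blow-up is classical for $m=\sigma=1$ in the plane \cite{HW,N01}. For that case Choi and Seo \cite{ChS} recently used the instability of equilibria to show that, on a disk and from the critical mass on, an open dense set of data gives unbounded solutions. We follow the same principle. The main new ingredient is an a priori estimate for the \emph{stable} steady states, valid in every domain.\\

\textbf{Results.} Throughout, $\Om\subset\R^N$, $N\ge3$, is a bounded domain with smooth boundary. We consider
\begin{equation}\label{sys}
\begin{cases}
u_t=\na\cdot(D(u)\na u-S(u)\na v),\quad 0=\Delta v-v+u&\text{in }\Om\times(0,\Tmax),\\
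\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Om\times(0,\Tmax),\\
u(\cdot,0)=u_0&\text{in }\Om,
\end{cases}
\end{equation}
under the standing assumptions that
\begin{equation}\label{hyp}
\begin{gathered}
D,S\in C^\infty([0,\infty))\text{ are positive and real-analytic on }(0,\infty),\quad D(0)>0,\quad S(0)=0<S'(0),\\
s^{1-m}D(s)\text{ and }s^{-\sigma}S(s)\text{ have positive finite limits as }s\to\infty,\qquad a=1+\sigma-m>\tfrac2N.
\end{gathered}
\end{equation}
These conditions are narrower than those of \cite{L}, but they cover \eqref{proto} for all supercritical $m,\sigma\in\R$. A solution \emph{blows up} if $u$ is unbounded on $\Om\times(0,\Tmax)$, whether or not $\Tmax$ is finite.

We write $K=(1-\Delta)^{-1}$ with Neumann conditions, so that $v=Ku$, and set
\[
f:=\frac SD,\qquad G(s):=\int_1^s\!\!\int_1^\tau\frac{d\rho\,d\tau}{f(\rho)},\qquad \F(u):=\io G(u)-\frac12\io uKu .
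\]
For $M>0$ let $L^p_M$ be the set of nonnegative functions in $L^p(\Om)$ with integral $M$, and let
\[
X_M:=\Big\{u_0\in C^{5/2}(\Ombar)\ \Big|\ u_0>0\text{ in }\Ombar,\ \partial_\nu u_0=0,\ \io u_0=M\Big\}.
\]
With the H\"older norm, $X_M$ is a Baire space, and it is dense in $L^p_M$ for $p<\infty$. A subset is \emph{residual} if it contains a countable intersection of open dense sets.

\begin{theorem}\label{thm:generic}
There are $C_*,M_*,M^*>0$ and, for every $M>0$, a residual set $\mathcal R_M\subset X_M$ such that for all $u_0\in\mathcal R_M$ the following holds.
\begin{enumerate}
\item[(i)] If $\F(u_0)<-C_*(M+M^2)$, the solution of \eqref{sys} blows up.
\item[(ii)] If $M>M^*$, the solution blows up.
\item[(iii)] If $M<M_*$, the solution either blows up or converges to the constant $M/|\Om|$.
\end{enumerate}
\end{theorem}

An exceptional set cannot be avoided in (ii), since constants are steady states. The theorem allows us to remove all symmetry assumptions from the density result of \cite{L}.

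\begin{theorem}\label{thm:dense}
Let $M>0$ and $1\le p<\infty$. The data in $X_M$ whose solutions blow up are dense in $L^p_M$ in each of the following cases:
\begin{enumerate}
\item[(i)] $p$ satisfies \eqref{Lrange};
\item[(ii)] $M<M_*$ and $p<\frac N2\min\{a,1\}$;
\item[(iii)] $M>M^*$.
\end{enumerate}
\end{theorem}

In the original radial setting we enlarge the range \eqref{Lrange} at every mass, up to
\[
p_*:=\begin{cases}\frac{Na}2&\text{if }\sigma>0,\\[2pt] \frac N2\min\{a,1\}&\text{if }\sigma\le0.\end{cases}
\]

\begin{theorem}\label{thm:radial}
Let $\Om=B_R$, $M>0$ and $1\le p<p_*$. Every radial function in $L^p_M$ is an $L^p$-limit of radial data in $X_M$ whose solutions blow up.
\end{theorem}

The exponent $p_*$ cannot be increased.

\begin{theorem}\label{thm:small}
Let $p\ge\frac{Na}2$, or let $\sigma\le0$ and $p>\frac N2$. There is $\delta_0>0$ such that every $u_0\in\bigcup_{M>0}X_M$ with $\|u_0\|_{L^p(\Om)}\le\delta_0$ yields a global bounded solution. In particular, for $p>p_*$ and small $M$, blow-up data are not dense in $L^p_M$, nor in its radial part if $\Om$ is a ball.
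\end{theorem}

Smallness criteria of this type are known (cf.\ \cite{DZ}), and we do not claim the case $p\ge\frac{Na}2$ as new. The second case shows that for $\sigma\le0$ and $a>1$ the threshold lies below the scaling exponent $\frac{Na}2$. Since solutions are global for $\sigma\le0$, we obtain:

\begin{corollary}
Let $\sigma\le0$. In every smooth bounded domain and for every $M>0$, the data whose solutions blow up in infinite time are dense in $L^p_M$ for all $p$ as in \eqref{Lrange}. If $M$ is small, they are dense for $p<p_*$ and not dense for $p>p_*$.
\end{corollary}

\begin{remark}
Without symmetry, Theorem \ref{thm:dense} reaches $p_*$ at every mass if $a\le\frac4{N+2}$, at small mass if $\sigma\le0$ or $a\le1$, and always at large mass. In the other cases we do not know whether nonradial density holds up to $p_*$. We also leave open the endpoint $p=\frac N2$ for $\sigma\le0$, $a>1$. For $\sigma>0$ we make no claim about the finiteness of $\Tmax$.
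\end{remark}

\section{Local existence and boundedness}

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$. The letters $c$ and $C$ denote positive constants which may change from line to line. By \eqref{hyp}, $f(s)$ is comparable to $s(1+s)^{a-1}$. We shall use that $K$ preserves positivity, that $\|Kw\|_1\le\|w\|_1$ and that $\|\na Kw\|_1\le C\|w\|_1$.

\begin{lemma}\label{lem:loc}
For $u_0\in X_M$, \eqref{sys} has a unique classical solution. It is positive, has mass $M$, and blows up if $\Tmax<\infty$. Moreover:
\begin{enumerate}
\item[(i)] If $\sigma\le0$, then $\Tmax=\infty$.
\item[(ii)] There is $j_0$ such that $\sup_{t<\Tmax}\|u(t)\|_{j_0}<\infty$ implies that $u$ is global and bounded.
\item[(iii)] If $u$ is bounded, then $\sup_{t\ge0}\|u(t)\|_{C^{5/2}(\Ombar)}<\infty$ and $\inf u>0$.
\item[(iv)] For $T>0$, the set $\{u_0\in X_M\mid\Tmax>T\}$ is open, and $u_0\mapsto u(T)$ is of class $C^1$ on it.
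\end{enumerate}
\end{lemma}

\begin{proof}
Existence, uniqueness, (i) and (ii) are Lemma 2.1, Theorem 1.2 and Lemma 2.2 of \cite{L}. Positivity follows from the strong maximum principle, and the upper bound in (iii) from parabolic H\"older and Schauder estimates. If $\inf u=0$, time translates of $u$ would converge to a nonnegative solution of mass $M$ which vanishes somewhere at a positive time. The strong maximum principle and Hopf's lemma exclude this. Finally, (iv) follows from the implicit function theorem in $C^{5/2,5/4}(\Ombar\times[0,T])$, since the linearized problem is uniformly parabolic with nonlocal terms of lower order only.
\end{proof}

For Theorem \ref{thm:small} we compare the function
\[\mu(k,t):=\io(u(t)-k)_+\]
with barriers. This is a variant of the symmetrization technique of \cite{DN}.

\begin{lemma}\label{lem:touch}
Let $M\le|\Om|/2$, $t>0$ and $k>1$. Suppose that a $C^2$ function $b$ with $b''(k)>0$ touches $\mu(\cdot,t)$ from above at $k$. Then $A:=|\{u(t)>k\}|=-b'(k)$ and, with $c=c(\Om)$,
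\[
\mu_t(k,t)\le-c\,\frac{D(k)A^{2-2/N}}{b''(k)}+S(k)\big(b(k)+kA\big).
\]
\end{lemma}

\begin{proof}
The convex function $\mu(\cdot,t)$ is differentiable at $k$, because it is touched from above there. Hence $|\{u=k\}|=0$, $A=-b'(k)$ and $\mu_t=\int_{\{u>k\}}u_t$. The set $E_\eps:=\{k<u<k+\eps\}$ satisfies
\[
\eps|E_\eps|\le\mu(k+2\eps,t)-\mu(k,t)+2\eps A\le2\eps^2b''(k)+o(\eps^2).
\]
Let $\chi_\eps(s):=\min\{(s-k)_+/\eps,1\}$ and $S_\eps(s):=\int_0^s\chi_\eps'S$. Then
\[
\io\chi_\eps(u)u_t=-\frac1\eps\int_{E_\eps}D(u)|\na u|^2+\io S_\eps(u)(u-v).
\]
As $v\ge0$, the upper limit of the last term is at most $S(k)\int_{\{u>k\}}u=S(k)(b(k)+kA)$. Since $\chi_\eps(u)$ vanishes on at least half of $\Om$, Sobolev's inequality gives $\io|\na\chi_\eps(u)|\ge cA^{1-1/N}-o(1)$. It remains to use
\[\frac1\eps\int_{E_\eps}|\na u|^2\ge\frac{\eps}{|E_\eps|}\Big(\io|\na\chi_\eps(u)|\Big)^2.\qedhere\]
\end{proof}

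\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $p_0:=\frac{Na}2>1$, $j\ge j_0$, $k_1\ge1$ and
\[b(k):=\delta k^{1-p_0}(1+k/k_1)^{-j},\qquad k\ge1.\]
The quantities $b$, $-kb'$ and $k^2b''$ are comparable, uniformly in $\delta$ and $k_1$. Suppose that $b+y$, with a number $y\ge0$, touches $\mu(\cdot,t)$ from above at some $k>1$. Then $k^aA^{2/N}\le C\delta^{2/N}$. If we fix $\delta=\delta(j)$ small, Lemma \ref{lem:touch} thus gives
\begin{equation}\label{touch}
\mu_t\le-ck^mA^{1-2/N}+Ck^{1+\sigma}A+S(k)y\le-\tfrac c2k^mA^{1-2/N}+S(k)y .
\end{equation}
We take $\delta_0$ so small that $M\le|\Om|/2$ and $M<2^{-j}\delta$. Then $\mu(1,t)<b(1)$ for all $t$.

If $p\ge p_0$, let $k_1:=\max\{1,\|u_0\|_\infty\}$. We have $\mu(k,0)\le k^{1-p_0}\|u_0\|_{p_0}^{p_0}$, and $\mu(k,0)=0$ for $k\ge k_1$. So $\mu(\cdot,0)<b$ if $\delta_0$ is small. At a first contact, \eqref{touch} with $y=0$ would give $\mu_t<0$, which is impossible. Hence $\mu<b$ for all times. This bounds $\io u^j=j(j-1)\int_0^\infty k^{j-2}\mu\,dk$, and Lemma \ref{lem:loc} (ii) applies.

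Now let $\sigma\le0$ and $p>\frac N2$. Then $S$ is bounded, and testing with $u^{p-1}$ gives $\frac d{dt}\io u^p\le p\,\|S\|_\infty\io u^p$. Thus $\|u(t)\|_p\le C$ for $t\le1$ if $\delta_0\le1$. Let $k_1:=1$, and choose $j$ so large that
\[\theta:=\frac p{p-1}\Big(1-\frac2N+\frac{|m|}j\Big)<1.\]
At a contact we have $A\le k^{-j}$, for small $\delta$, and $y\le\mu\le\|u\|_pA^{1-1/p}$. For $t\le1$, \eqref{touch} therefore yields $\mu_t\le-c_1y^\theta+Cy$. Let $y(t)\ge0$ solve $y'=-\frac{c_1}2y^\theta$, $y(0)=M$. For small $M$, $y$ vanishes from some time $T<1$ on. At a first contact of $\mu$ with $b+y(t)$ we would have $\mu_t<y'$, both when $y>0$ and when $y=0$. Hence $\mu<b$ for $t\ge1$, and the global solution $u$ is bounded as before.
\end{proof}

\section{The energy functional -- and the limits of bounded solutions}

With $\xi:=G'(u)-v$, the first equation of \eqref{sys} reads $u_t=\na\cdot(S(u)\na\xi)$. Consequently
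\begin{equation}\label{energy}
\frac d{dt}\F(u)=-\Di(u),\qquad \Di(u):=\io S(u)|\na\xi|^2 .
\end{equation}
A \emph{steady state} is a function $u\in X_M$ such that
\begin{equation}\label{steady}
G'(u)=v-\lambda,\qquad v=Ku,
\end{equation}
for some $\lambda\in\R$. Steady states are smooth. We call $u$ \emph{stable} if
\[
\Q(w):=\io\frac{w^2}{f(u)}-\io wKw\ge0\qquad\text{for all }w\in V:=\Big\{w\in L^2(\Om)\ \Big|\ \io w=0\Big\},
\]
and \emph{unstable} otherwise. In this section we show that a generic solution, if bounded, converges to a stable steady state. Convergence follows by Simon's method \cite{S}; see \cite{FLP} for its use in chemotaxis.

\begin{lemma}\label{lem:conv}
Every bounded solution with $u_0\in X_M$ converges in $C^2(\Ombar)$ to a steady state.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:loc} (iii) and \eqref{energy}, the orbit is precompact in $C^2(\Ombar)$, $u(t_n)$ converges to a steady state $u_\infty$ along some sequence $t_n\to\infty$, and $\F(u(t))\searrow\F(u_\infty)$.

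For small $w\in V_c:=V\cap C^0(\Ombar)$, let $\mathcal M(w)$ be the projection of $G'(u_\infty+w)-K(u_\infty+w)$ onto $V$. This is the $L^2$-gradient of $\F(u_\infty+\cdot)$, and it is analytic as a map into $V_c$. The symmetric operator $\mathcal M'(0)$ is a compact perturbation of an isomorphism, both on $V$ and on $V_c$. Its kernel $V_0$ is finite-dimensional and contained in $V_c$. Let $\Pi$ be the orthogonal projection onto $V_0$. Then $\mathcal N:=\mathcal M+\Pi$ is an analytic diffeomorphism near $0\in V_c$. On a small ball of $V_c$ it is also bi-Lipschitz for the $L^2$-norm, because there $\mathcal N'(w)$ is close to $\mathcal N'(0)$ as an operator on $V$.

Put $\Gamma(y):=\F(u_\infty+\mathcal N^{-1}y)$ for small $y\in V_0$. For $y=\Pi w$ we have $\|w-\mathcal N^{-1}y\|_2\le C\|\mathcal M(w)\|_2$. Therefore
\[
|\F(u_\infty+w)-\Gamma(y)|\le C\|\mathcal M(w)\|_2^2,\qquad|\na\Gamma(y)|\le C\|\mathcal M(w)\|_2 .
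\]
\L ojasiewicz's gradient inequality for $\Gamma$ and Poincar\'e's inequality give $\theta\in(0,\frac12]$ such that
\[|\F(u)-\F(u_\infty)|^{1-\theta}\le C\Di(u)^{1/2}\]
whenever $u(t)$ is uniformly close to $u_\infty$. If $\F(u(t))=\F(u_\infty)$ at some time, the solution is stationary from then on. Otherwise,
\[
-\frac d{dt}\big(\F(u)-\F(u_\infty)\big)^\theta\ge c\,\Di(u)^{1/2}\ge c\|u_t\|_{(H^1)^*}
\]
as long as $u(t)$ stays close to $u_\infty$. On the closure of the orbit the topologies of $(H^1)^*$ and $C^2$ agree. Integrating from $t_n$ with $n$ large, we see that $u$ never leaves the neighbourhood and converges to $u_\infty$.
\end{proof}

\begin{lemma}\label{lem:avoid}
There is a residual set $\mathcal R_M\subset X_M$ such that no solution with $u_0\in\mathcal R_M$ converges to an unstable steady state.
\end{lemma}

\begin{proof}
\emph{Step 1: an expanding cone.} Let $u_*$ be an unstable steady state, $v_*=Ku_*$. For $y\in V$ let $\phi_y\in V$ solve $-\na\cdot(S(u_*)\na\phi_y)=y$, $\partial_\nu\phi_y=0$. The scalar product $\langle w,y\rangle:=\io w\phi_y$ defines a norm $|\cdot|$ on $V$ equivalent to that of $(H^1)^*$, and $\Q(w)\ge c\|w\|_2^2-C|w|^2$. So $\Q$ has discrete spectrum with respect to $\langle\cdot,\cdot\rangle$, and its least eigenvalue $-\kappa$ is negative. Write $w=w_1+w_2$, where $w_1$ is the projection onto the corresponding eigenspace. For $\kappa'\in(0,\kappa)$ close to $\kappa$,
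\[
-\Q(w_1)\ge\kappa'|w_1|^2+c\|w_1\|_2^2,\qquad\Q(w_2)\ge-\kappa'|w_2|^2+c\|w_2\|_2^2 .
\]
Let $w$ be the difference of two solutions of mass $M$ which lie within $\eps$ of $u_*$ in $L^\infty$. We test their equations with $\phi_y$ and use $\|\phi_y\|_{H^2}\le C\|y\|_2$. This gives
\[
\langle w_t,y\rangle=\io D(u_*)w\Delta\phi_y+\io\big(S'(u_*)w\na v_*+S(u_*)\na Kw\big)\cdot\na\phi_y+O(\eps)\|w\|_2\|y\|_2 .
\]
Since $\na v_*=\na u_*/f(u_*)$, the two integrals add up to $-\Q(w,y)$. Put $q(w):=|w_1|^2-|w_2|^2$. The choice $y=w_1-w_2$ shows that $\frac d{dt}q(w)\ge2\kappa'q(w)$ if $\eps=\eps(u_*)$ is small. Let $Y_T$ be the set of data in $X_M$ whose solutions are global and satisfy $\|u(t)-u_*\|_\infty<\eps$ for all $t\ge T$. As $q(w)$ stays bounded for such solutions,
\begin{equation}\label{cone}
q(u(T)-\tilde u(T))\le0\qquad\text{for all }u_0,\tilde u_0\in Y_T .
\end{equation}

\emph{Step 2: $Y_T$ is nowhere dense.} Otherwise, by continuity, \eqref{cone} would hold for some $u_0\in Y_T$ and all $\tilde u_0$ near $u_0$. Then $q\le0$ on the range of the derivative of $u_0\mapsto u(T)$. We obtain a contradiction by showing that this range is dense in $V$.

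Let $\psi_T\in V$ be orthogonal to it. We solve the adjoint of the linearized equation,
\[
-\psi_t=D(u)\Delta\psi+S'(u)\na v\cdot\na\psi-K\na\cdot(S(u)\na\psi),\qquad\partial_\nu\psi=0,\qquad\psi(T)=\psi_T .
\]
By duality, $\psi(0)$ is a constant $c_0$. The function $\tilde\psi:=\psi-c_0$ solves the same equation, so
\[\|\tilde\psi_t+\na\cdot(D(u)\na\tilde\psi)\|_2\le C\|\tilde\psi\|_{H^1},\qquad\tilde\psi(0)=0,\]
where $D(u)$ is positive and belongs to $C^1(\Ombar\times[0,T])$. The backward uniqueness theorem \cite{LM} says that a strong solution of such an inequality with Neumann conditions vanishes identically. Thus $\psi_T$ is constant, and so $\psi_T=0$.

\emph{Step 3.} Since $C^0(\Ombar)$ is separable, countably many of the open balls with centre $u_*$ and radius $\eps(u_*)$ cover all unstable steady states of mass $M$. We let $\mathcal R_M$ be the complement of the union of the closures of the corresponding sets $Y_T$, $T\in\mathbb N$.
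\end{proof}

\section{Stable steady states. Proof of Theorem \ref{thm:generic}}

Let $u$ be a stable steady state. For $\psi\in H^1(\Om)$ let $[\psi]$ be its mean with respect to the measure $f(u)\,dx$, and put $w:=f(u)(\psi-[\psi])\in V$. Then
\[\io\frac{w^2}{f(u)}=\io w\psi\le\Big(\io wKw\Big)^{1/2}\|\psi\|_{H^1},\]
and stability implies
\begin{equation}\label{stab}
\io f(u)(\psi-[\psi])^2\le\|\psi\|_{H^1}^2 .
\end{equation}
Call a relatively open set $\omega\subset\Ombar$ \emph{good} for $u$ if
\begin{equation}\label{good}
\io f(u)\psi^2\le\|\psi\|_{H^1}^2\qquad\text{for all }\psi\in H^1(\Om)\text{ supported in }\omega .
\end{equation}
As is usual for solutions of finite Morse index (cf.\ \cite{F}), this can fail near one point only.

\begin{lemma}\label{lem:point}
Every sequence of stable steady states has a subsequence $(u_n)$ for which there is $x_0\in\Ombar$ such that each $x\in\Ombar\setminus\{x_0\}$ has a neighbourhood that is good for all $u_n$ with $n$ large.
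\end{lemma}

\begin{proof}
Of two disjoint sets, at least one is good. Indeed, if two functions with disjoint supports violate \eqref{good}, so does every nontrivial linear combination. One such combination has $[\psi]=0$, contrary to \eqref{stab}. Now either, along a subsequence, all balls of some fixed radius are good, or, along a subsequence, there are balls which are not good and shrink to a point $x_0$. In both cases the claim follows.
\end{proof}

We will also need numbers $q>1$ and $L\ge1$ such that
\begin{equation}\label{super}
f(s)y\ge qs\qquad\text{whenever }s>0,\ y\ge L\text{ and }G'(s)\le(1+\tfrac1L)y .
\end{equation}
They exist for the following reasons. If $a\ge1$, then $f(s)\ge cs$ for all $s$. If $a<1$, the same holds on bounded intervals, while $f(s)G'(s)/s\to\frac1{1-a}>1$ as $s\to\infty$.

The next lemma replaces the radial energy bound. We show that the energy of a stable steady state could only concentrate at $x_0$, and that a dilation about $x_0$ would then destroy stability.

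\begin{lemma}\label{lem:apriori}
There is $C_1>0$ such that every stable steady state of mass $M$ satisfies
\[E:=\|v\|_{H^1}^2=\io uv\le C_1(M+M^2).\]
\end{lemma}

\begin{proof}
Suppose that $E/(M+M^2)\to\infty$ along a sequence, chosen as in Lemma \ref{lem:point}. We omit the index. Since $\|v\|_1=M$, Ehrling's lemma gives $\|v\|_2^2=o(E)$. Evaluating \eqref{steady} at a point where $u\le M/|\Om|$ shows that $-\lambda\le\ell:=G'(M/|\Om|)_+$. Hence
\begin{equation}\label{ell}
G'(u)\le v+\ell,\qquad (1+\ell)M\le C(M+M^2)=o(E).
\end{equation}

\emph{Step 1: concentration.} Let $\zeta$ be smooth, $0\le\zeta\le1$, and supported in a good neighbourhood. Testing the equation for $v$ with $\zeta^2v$ gives
\[\|\zeta v\|_{H^1}^2=\io uv\zeta^2+\io v^2|\na\zeta|^2 .\]
By \eqref{super} and \eqref{ell}, $f(u)v\ge qu$ wherever $v\ge L(1+\ell)$. So \eqref{good} yields
\[
q\io uv\zeta^2-qL(1+\ell)M\le\io f(u)v^2\zeta^2\le\io uv\zeta^2+o(E).
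\]
Thus $\io uv\zeta^2$ and $\|\zeta v\|_{H^1}^2$ are $o(E)$. It follows that
\begin{equation}\label{conc}
E^{-1}uv\,dx\rightharpoonup\delta_{x_0}\quad\text{and}\quad E^{-1}|\na v|^2dx\rightharpoonup\delta_{x_0}\qquad\text{as measures on }\Ombar .
\end{equation}

\emph{Step 2: a dilation.} Choose a smooth vector field on $\Ombar$ which is tangent to $\partial\Om$, vanishes at $x_0$ and has the identity as its derivative there. If $x_0\in\partial\Om$, one flattens the boundary near $x_0$ and cuts off the field $y\mapsto y$, which is tangent to the boundary of the half-space. Let $\Psi_t$ be the flow and $J:=\det\na\Psi_t$. Then $\na\Psi_t(x_0)=e^tI$. Define $u^t$ and $v^t$ by
\[u^t\circ\Psi_t=\frac uJ,\qquad v^t\circ\Psi_t=J^{-\frac{N-2}N}v,\]
and put
\[
h(t):=h_1(t)+h_2(t),\qquad h_1(t):=\io G(u^t),\qquad h_2(t):=\frac12\|v^t\|_{H^1}^2-\io u^tv^t .
\]
We have $h(t)\ge\F(u^t)$, with equality at $t=0$, and $u^t$ has mass $M$. By \eqref{steady} and stability, therefore,
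\begin{equation}\label{variation}
h'(0)=0,\qquad h''(0)\ge0 .
\end{equation}
After a change of variables,
\[
h_2(t)=\frac12\io\big|(\na\Psi_t)^{-T}\na(J^{-\frac{N-2}N}v)\big|^2J+\frac12\io v^2J^{1-\frac{2(N-2)}N}-\io uvJ^{-\frac{N-2}N}.
\]
The coefficients here are smooth and independent of the sequence. By \eqref{conc} and $\|v\|_2^2=o(E)$, the function $h_2/E$ converges, together with its derivatives, to $-\frac12e^{-(N-2)t}$.

Next, $h_1(t)=\io G(u/J)J$. Let
\begin{equation}\label{P}
P(s):=\int_0^s\frac{\tau}{f(\tau)}\,d\tau,\qquad b:=N(1-a)_+ .
\end{equation}
Note that $b<N-2$, because $a>\frac2N$. The function $P$ differs from $sG'(s)-G(s)$ by a constant, and $\io J=|\Om|$ for all $t$. Writing dots for $t$-derivatives at $t=0$, we obtain
\[
h_1''(0)+bh_1'(0)=\io uP'(u)\dot J^2-\io P(u)(\ddot J+b\dot J).
\]
If $a\ge1$, then $P(u)+uP'(u)\le Cu$, and this expression is $O(M)=o(E)$. If $a<1$, then
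\[
P(u)\le Cu\big(1+G'(u)_+\big)\le Cu(1+\ell+v),\qquad|uP'(u)-(2-a)P(u)|\le\eps P(u)+C_\eps u
\]
for every $\eps>0$. Moreover, the continuous function $(2-a)\dot J^2-\ddot J-b\dot J$ vanishes at $x_0$, where $\dot J=N$ and $\ddot J=N^2$. By \eqref{ell} and \eqref{conc}, the expression is again $o(E)$. Altogether,
\[
\frac{h''(0)+bh'(0)}E\to-\frac12(N-2)(N-2-b)<0,
\]
which contradicts \eqref{variation}.
\end{proof}

For large and for small masses we can say more. The test function in the next proof is of the kind used in \cite{F}.

\begin{lemma}\label{lem:large}
There is $M^*>0$ such that no stable steady state has mass $M>M^*$.
\end{lemma}

\begin{proof}
Take a sequence as in Lemma \ref{lem:point} with $M\to\infty$, and let $\zeta$ be as in the previous proof. If $a\ge1$, then $\io u\zeta^2\le C\io f(u)\zeta^2\le C$ by \eqref{good}.

If $a<1$, let $y:=G'(u)_+=(v-\lambda)_+$. We use \eqref{good} with $\psi=y\zeta^k$ and test the equation for $v$ with $y\zeta^{2k}$. This gives
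\[\io\big(f(u)y^2-uy\big)\zeta^{2k}\le C\io y^2\zeta^{2k-2}.\]
Here $f(u)y^2-uy\ge cu^{2-a}-C$ and $y^2\le Cu^{2-2a}$. For large fixed $k$, Young's inequality shows that $\io u^{2-a}\zeta^{2k}\le C$.

In both cases the mass stays locally bounded away from $x_0$, so $u/M\rightharpoonup\delta_{x_0}$. But $u/M$ is bounded in $(H^1)^*$ by Lemma \ref{lem:apriori}, and $\delta_{x_0}\notin(H^1)^*$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $M$ is small enough, every stable steady state of mass $M$ is constant.
\end{lemma}

\begin{proof}
All constants below are independent of $u$ and of $M\le1$. Let $g:=(G')^{-1}$, so that $u=g(v-\lambda)$ and $g'=f\circ g$. As $g(-\lambda)\le\min u\le M/|\Om|$, we have $\lambda\to\infty$ as $M\to0$. Since $f(s)\le Cs$ near $0$, for each fixed $s$ and small $M$ we have $u\le C(s)g(-\lambda)$ on $\{v\le s\}$. By Lemma \ref{lem:apriori}, at least half of the mass lies in $\{v\le4C_1\}$. Hence $g(-\lambda)\ge cM$, and so
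\begin{equation}\label{twosided}
f(u)\ge cM\ \text{ in }\Om,\qquad u\le C(s)M\ \text{ on }\{v\le s\}.
\end{equation}
Now \eqref{stab} gives $\io f(u)(v-[v])^2\le2C_1M$. With \eqref{twosided} and $\io v=M$, this shows that $[v]\le C$. For large $s$ we conclude that
\[\int_{\{v>s\}}f(u)\le\frac{CM}{s^2}\le\frac C{s^2}\io f(u).\]
Fix $\theta\in(0,1)$ with $(1-\theta)q>1$, and then $s_0$ such that $C/s_0^2\le\theta$.

Let $s\in[s_0,s_0+1]$ and $\psi:=(v-s)_+$. By the Cauchy--Schwarz inequality, \eqref{stab} and the equation for $v$,
\[
(1-\theta)\io f(u)\psi^2\le\io f(u)(\psi-[\psi])^2\le\|\psi\|_{H^1}^2\le\io u\psi .
\]
For small $M$ we have $\lambda\ge s_0+1$, so $G'(u)\le\psi$. By \eqref{super}, $f(u)\psi\ge qu$ on $\{\psi\ge L\}$. Therefore
\[
\|\psi\|_{H^1}^2\le\io u\psi\le C\int_{\{\psi<L\}}u\psi\le CM\io\psi .
\]
Put $y(s):=\io(v-s)_+$. The inequalities of H\"older and Sobolev give $y\le CM(-y')^{1+2/N}$ a.e.\ in $[s_0,s_0+1]$. While $y>0$, the function $y^{2/(N+2)}$ thus decreases at a rate of at least $cM^{-N/(N+2)}$. Since $y(s_0)\le M$, we get $y(s_0+1)=0$ for small $M$.

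So $u\le CM$ by \eqref{twosided}, and $g'\le\frac12$ on the range of $v-\lambda$. With $v_0:=M/|\Om|$,
\[
\|v-v_0\|_{H^1}^2=\io\big(g(v-\lambda)-g(v_0-\lambda)\big)(v-v_0)\le\frac12\|v-v_0\|_2^2 .
\]
Thus $v$, and with it $u$, is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
If $u_0\in\mathcal R_M$ and $u$ is bounded, then $u$ converges to a stable steady state $u_\infty$ by Lemmata \ref{lem:conv} and \ref{lem:avoid}. Since $G\ge0$, \eqref{energy} and Lemma \ref{lem:apriori} give
\[\F(u_0)\ge\F(u_\infty)\ge-\tfrac{C_1}2(M+M^2).\]
This proves (i). Parts (ii) and (iii) follow from Lemmata \ref{lem:large} and \ref{lem:rigid}.
\end{proof}

\section{Constructing initial data and estimating $\F$. Proof of Theorem \ref{thm:dense}}

As in \cite{L}, we lower the energy by adding a narrow peak. Fix $x_1\in\Om$ and $0\le\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$. For small $\eta>0$ put
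\[
\varphi_\eta(x):=\varphi\Big(\frac{x-x_1}\eta\Big),\qquad w_\eta:=\eta^{-\gamma}\varphi_\eta-\frac{\eta^{N-\gamma}}{|\Om|}.
\]

\begin{lemma}\label{lem:peak}
Let $\ub_0\in X_M$ and $\frac2{\min\{a,1\}}<\gamma<N$. For small $\eta$ we have $\ub_0+w_\eta\in X_M$ and
\[\F(\ub_0+w_\eta)\le\F(\ub_0)-c\eta^{N+2-2\gamma}.\]
As $\eta\to0$, $\|w_\eta\|_1=o(\eta^{N+2-2\gamma})$ and $\|w_\eta\|_p\to0$ for $p<N/\gamma$.
\end{lemma}

\begin{proof}
The statements on norms follow from $\|w_\eta\|_p\le C\eta^{N/p-\gamma}$ and $\gamma>2$. Since $|G'(s)|\le C(1+s)^{(1-a)_+}\log(2+s)$ for $s\ge\frac12\min\ub_0$,
\[
\Big|\io G(\ub_0+w_\eta)-\io G(\ub_0)\Big|+\Big|\io w_\eta K\ub_0\Big|\le C\eta^{N-\gamma-\gamma(1-a)_+}|\log\eta| .
\]
This is $o(\eta^{N+2-2\gamma})$, because $\gamma\min\{a,1\}>2$. The remaining term is estimated by duality:
\[
\io w_\eta Kw_\eta\ge\frac{\big(\io w_\eta\varphi_\eta\big)^2}{\|\varphi_\eta\|_{H^1}^2}\ge c\eta^{N+2-2\gamma}.\qedhere
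\]
\end{proof}

For $p\ge\frac{2N}{N+2}$ we must take $\gamma<\frac{N+2}2$, and the gain of energy tends to zero. It is still much larger than the mass of the peak. The next lemma shows that such a gain is never lost.

\begin{lemma}\label{lem:gain}
After decreasing $M_*$ if necessary, the following holds for $M<M_*$. Suppose that the solution $\ub$ with $\ub(0)=\ub_0\in X_M$ is bounded and converges to $u_M:=M/|\Om|$. Then there is $C_2>0$ such that every global solution with $u_0\in X_M$ satisfies
\[
\lim_{t\to\infty}\F(u(t))\le\F(u_M)+\F(u_0)-\F(\ub_0)+C_2\|u_0-\ub_0\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\overline v=K\ub$ and $\xib=G'(\ub)-\overline v$. Since $\|\na\overline v\|_2\le\|\na\ub\|_2$, for small $M$ and large $t$ we have
\[\frac d{dt}\io(\ub-u_M)^2\le-D(0)\io|\na\ub|^2 .\]
By Poincar\'e's inequality, Lemma \ref{lem:loc} (iii) and interpolation, there is $\kappa>0$, independent of $M$ and $\ub$, such that
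\begin{equation}\label{decay}
\|\ub(t)-u_M\|_{C^2}+\|\na\xib(t)\|_{C^1}\le Ce^{-\kappa t}.
\end{equation}
Here and below, $C$ may depend on $\ub$, but not on $u$. We require that $2S(u_M)\le\kappa/2$.

The difference $w:=u-\ub$ solves
\[w_t=\na\cdot(D(u)\na w+wB)-\na\cdot(S(\ub)\na Kw)\]
with vanishing boundary flux. The field $B$, given by $wB=(D(u)-D(\ub))\na\ub-(S(u)-S(\ub))\na v$, is bounded on bounded time intervals. Testing with approximations of $\operatorname{sign}w$ and using $\|\Delta Kw\|_1\le2\|w\|_1$, we obtain
\[
\frac d{dt}\|w\|_1\le\|\na\cdot(S(\ub)\na Kw)\|_1\le\big(2S(u_M)+Ce^{-\kappa t}\big)\|w\|_1 .
\]
Hence $\|w(t)\|_1\le Ce^{\kappa t/2}\|w(0)\|_1$.

Choose $\chi\in C_c^\infty((0,\infty))$ with $0\le\chi\le1$ and $\chi=1$ on the range of $\ub$. Put $\tilde S:=\chi S$ and $\tilde\Phi(s):=\int_0^s\chi D$. The inequality $|\na\xi|^2\ge\chi(u)(2\na\xi\cdot\na\xib-|\na\xib|^2)$ and an integration by parts give
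\[
\Di(u)\ge-\io\Big(2\tilde\Phi(u)\Delta\xib+2\tilde S(u)\na Ku\cdot\na\xib+\tilde S(u)|\na\xib|^2\Big),
\]
with equality for $u=\ub$. The functions $\tilde\Phi$ and $\tilde S$ are bounded and Lipschitz continuous, and $\|\na Kw\|_1\le C\|w\|_1$. With \eqref{decay} we conclude that
\[\Di(u)\ge\Di(\ub)-Ce^{-\kappa t}\|w(t)\|_1\ge\Di(\ub)-Ce^{-\kappa t/2}\|w(0)\|_1 .\]
We integrate over $(0,\infty)$ and use \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The set $\mathcal R_M$ is dense in $X_M$, hence in $L^p_M$. It therefore suffices to approximate a given $\ub_0\in\mathcal R_M$ whose solution is bounded. In case (iii) there is no such $\ub_0$.

In case (i), choose $\gamma$ with $\max\{\frac2a,\frac{N+2}2\}<\gamma<\frac Np$. By Lemma \ref{lem:peak}, $\F(\ub_0+w_\eta)\to-\infty$. For small $\eta$, every $u_0\in\mathcal R_M$ close enough to $\ub_0+w_\eta$ in $X_M$ blows up by Theorem \ref{thm:generic} (i).

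In case (ii), the solution starting from $\ub_0$ converges to $u_M$. Choose $\gamma$ with $\frac2{\min\{a,1\}}<\gamma<\frac Np$. For small $\eta$, Lemma \ref{lem:peak} shows that
\[\F(u_0)-\F(\ub_0)+C_2\|u_0-\ub_0\|_1<0\]
for $u_0=\ub_0+w_\eta$, and hence for all nearby $u_0\in\mathcal R_M$. By Lemma \ref{lem:gain}, the corresponding solutions cannot converge to $u_M$. They blow up by Theorem \ref{thm:generic} (iii).
\end{proof}

\section{Radial solutions. Proof of Theorem \ref{thm:radial}}

Let $\Om=B_R$. We regard radial functions as functions of $s=|x|^N\in[0,R^N]$ and, following \cite{JL}, set
\[W(s,t):=\int_0^su(s',t)\,ds',\qquad Z(s,t):=\int_0^sv(s',t)\,ds'.\]
Then $W(R^N,t)=Z(R^N,t)=M/|B_1|$ and
\begin{equation}\label{W}
W_t=S(W_s)\Big(N^2s^{2-2/N}\frac{W_{ss}}{f(W_s)}+W-Z\Big),\qquad N^2s^{2-2/N}v_s=Z-W .
\end{equation}

\subsection{A universal estimate for bounded solutions}

The nonlocal term $Z$ obstructs a direct comparison argument. We get around it by starting the comparison at a time and scale where the solution is almost maximally concentrated.

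\begin{lemma}\label{lem:morrey}
Let $M>0$ and $\frac2{N\min\{a,1\}}<\beta<1$. There is $C_3>0$ such that every bounded radial solution with $u_0\in X_M$ satisfies
\[W(s,t)\le C_3s^{1-\beta},\qquad Z(s,t)\le C_3s^{1-\beta+2/N}\qquad\text{for all }s\in[0,R^N],\ t\ge0 .\]
\end{lemma}

\begin{proof}
As $u$ is bounded, $H:=\sup_{s,t}s^{\beta-1}W(s,t)$ is finite, and $M\le CH$. By \eqref{W}, $v_s\ge-CHs^{2/N-1-\beta}$. At each time, $v\le CM$ somewhere in $[R^N/2,R^N]$. Since $\beta>\frac2N$, integration gives $v\le CHs^{2/N-\beta}$ for $s\le R^N/2$, and therefore
\begin{equation}\label{Z}
Z(s,t)\le CHs^{1-\beta+2/N}\qquad\text{for all }s,t .
\end{equation}
It remains to bound $H$. Suppose that $H\to\infty$ along a sequence of solutions. Choose $(s_1,t_1)$ with $W(s_1,t_1)\ge\frac12Hs_1^{1-\beta}$, and put
\[\mu:=\tfrac14Hs_1^{1-\beta},\qquad U:=\frac\mu{s_1},\qquad\Lambda:=Us_1^{2/N}.\]
Then $s_1\to0$, $U\to\infty$, and $Z=o(\mu)$ on $[0,3s_1]$, uniformly in time. Fix $\rho$ with $(1-a)_+<\rho-1<1-\frac2{N\beta}$. Eventually $U\ge s_1^{-\beta}$, whence
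\begin{equation}\label{deep}
\Lambda\ge s_1^{2/N-\beta},\qquad\Lambda U^{1-\rho}\ge U^{2-\rho-\frac2{N\beta}}\to\infty .
\end{equation}
The function $P$ from \eqref{P} satisfies $P(\tau)\le C\max\{\tau,\tau^\rho\}$.

\emph{Step 1: a stationary subsolution.} Let $k>\max\{\sup u,\Lambda U\}$. On $[s_1,3s_1]$ define $\Wu$ by
\[
P(\Wu')=\min\Big\{P(k),\ \frac{s_1^{2/N-2}}{36N^2}(\mu+2\Wu)(\mu-\Wu)\Big\},\qquad\Wu(s_1)=0 .
\]
This is an ODE with Lipschitz right-hand side, and $\Wu$ increases and stays below $\mu$. Wherever $\Wu'<k$, differentiation gives
\[
N^2s^{2-2/N}\frac{\Wu''}{f(\Wu')}=\vartheta(s)(\mu-4\Wu),\qquad\vartheta(s):=\frac1{36}\Big(\frac s{s_1}\Big)^{2-2/N}\in\Big[\frac1{36},\frac14\Big].
\]
As $Z=o(\mu)$, it follows that
\begin{equation}\label{sub}
N^2s^{2-2/N}\frac{\Wu''}{f(\Wu')}+\Wu-Z>0\qquad\text{wherever }\Wu'<k .
\end{equation}
For $y:=1-\Wu/\mu$ we have
\[-s_1y'=\frac{\Wu'}U\ge\frac cU\min\{\Lambda Uy,(\Lambda Uy)^{1/\rho}\}.\]
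As long as $\Lambda Uy\ge1$, this says that $-s_1(y^{1-1/\rho})'\ge c(\Lambda U^{1-\rho})^{1/\rho}$. By \eqref{deep}, therefore, $\Lambda Uy(2s_1)\le1$. On $[2s_1,3s_1]$ we then have $-s_1y'\ge c\Lambda y$, so $\Lambda Uy(3s_1)\le e^{-c\Lambda}$. In particular,
\[\Wu(3s_1)\ge\frac\mu2,\qquad\Wu'(3s_1)\le Ce^{-c\Lambda}.\]

We extend $\Wu$ to a $C^1$ function on $[s_1,R^N]$ by requiring that $(\log\Wu')'=C_4Hs^{4/N-1-\beta}$ for $s>3s_1$. The total increase of $\log\Wu'$ is $o(Hs_1^{2/N-\beta})=o(\Lambda)$, so $\Wu'\le Ce^{-c\Lambda/2}\le1$ there. If the constant $C_4$ is large, \eqref{Z} shows that \eqref{sub} continues to hold. Finally, $\mu\ge s_1$ and \eqref{deep} give $\Wu<2\mu$ on $[s_1,R^N]$.

\emph{Step 2: comparison.} We have $W>\Wu$ at $t=t_1$, at $s=s_1$ and at $s=R^N$. At a first point of contact we would have $W_t\le0$, $W_s=\Wu'<k$ and $W_{ss}\ge\Wu''$, with a one-sided derivative if $s=3s_1$. This contradicts \eqref{W} and \eqref{sub}. Hence $W(3s_1,t)\ge\mu/2$ for all $t\ge t_1$.

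\emph{Step 3: the limit.} By Lemma \ref{lem:conv} the solution converges to a steady state, for which we keep the letters $u,W,Z$. It satisfies \eqref{Z}, $W\le Hs^{1-\beta}$, $\frac\mu2\le W(3s_1)\le12\mu$ and
\[N^2s^{2-2/N}P(u)_s=(Z-W)W_s .\]
Fix $\eps>0$ with $4(2\eps)^{1-\beta}\le\frac14$. Then $W(2\eps s_1)\le\mu/4$, so there is $s_2\in[\eps s_1,2\eps s_1]$ with $u(s_2)\le U/\eps$. Integration over $(s_2,3s_1)$ yields
\[
CU^\rho\ge P(u(s_2))\ge\int_{s_2}^{3s_1}\frac{(W-Z)W_s}{N^2s^{2-2/N}}\,ds\ge(c-o(1))s_1^{2/N-2}\mu^2=(c-o(1))\Lambda U .
\]
This contradicts \eqref{deep}.
\end{proof}

\subsection{The case $\sigma>0$, $a>1$}

Here Lemma \ref{lem:morrey} alone only reaches $p<\frac N2$. But it makes $Z$ small enough for a collapsing subsolution to work. For subsolutions of a similar shape, see \cite{TW25}.

\begin{lemma}\label{lem:collapse}
Let $\sigma>0$, $a>1$, $M>0$, $\frac2{Na}<\beta<1$ and $0<\delta R^{N(1-\beta)}<M/|B_1|$. If $\tau_0>0$ is small enough, then every radial $u_0\in X_M$ with $u_0\ge\delta(s+\tau_0)^{-\beta}$ leads to blow-up.
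\end{lemma}

\begin{proof}
Fix $\beta'\in(\frac2{Na},\beta)$ and $j>N(|m-1|+\sigma+1)$. Then fix
\[\nu:=\frac{\beta-\beta'}j,\qquad0<\eps<\min\Big\{\frac1N,\frac{\beta'}j\Big\},\qquad0<\eta<\min\{1,\sigma\beta'\}.\]
Suppose that the solution is bounded. Lemma \ref{lem:morrey}, with the exponent $\frac2N+\eps$, gives $Z\le Cs^{1-\eps}$ with $C$ independent of $u_0$. Let $\tau$ solve $\tau'=-\tau^{1-\eta}$, $\tau(0)=\tau_0$. It reaches zero at $T:=\tau_0^\eta/\eta$. For $t<T$ put
\[\Wu(s,t):=\delta e^{-\theta t}s^{1+\nu}r^{-\beta-\nu},\qquad r:=s+\tau(t).\]
We shall choose a small $s_0$, then a large $\theta$, and then $\tau_0\le s_0$ so small that $\theta T\le1$. The constants below do not depend on these three choices.

Direct differentiation shows that $\Wu_s$, $\Wu/s$ and $(s/r)^\nu r^{-\beta}$ are comparable, and that $|\Wu_{ss}|\le C\Wu/s^2$. It also shows that $\Wu_{ss}\ge\frac\nu2\Wu/s^2$ if $s/r$ is below a fixed constant, and that $\Wu_t/\Wu\le2r^{-\eta}-\theta$. Thus $\Wu$ is a strict subsolution of the first equation in \eqref{W} once we know that
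\begin{equation}\label{I}
I:=N^2s^{2-2/N}D(\Wu_s)\frac{\Wu_{ss}}{\Wu}+S(\Wu_s)\Big(1-\frac Z{\Wu}\Big)>2r^{-\eta}-\theta .
\end{equation}

If $\tau^j\le s\le s_0$, then $s\ge cr^j$ and $\Wu_s\ge cr^{-\beta'}$. Hence $Z/\Wu\le Cr^{\beta'-j\eps}$. The first term of $I$ can be negative only if $s\ge cr$, and then it is at least $-Cr^{a\beta'-2/N}S(\Wu_s)$. For small $s_0$ we get
\[I\ge\tfrac12S(\Wu_s)\ge cr^{-\sigma\beta'}>2r^{-\eta}.\]

If $s<\tau^j$, then $s/r$ is small and $\Wu_s\le C/\tau$. Thus $D(\Wu_s)\ge c\tau^{|m-1|}$ and $S(\Wu_s)\le C\tau^{-\sigma}\Wu_s$. For small $\tau_0$,
\[
I\ge c\tau^{|m-1|}s^{-2/N}-C\tau^{-\sigma}s^{-\eps}\ge s^{-1/N}\big(c\tau^{-\sigma-1}-C\tau^{-\sigma}\big)>2\tau^{-\eta}\ge2r^{-\eta}.
\]

If $s\ge s_0$, then $I$ and $r^{-\eta}$ are bounded in terms of $s_0$, and \eqref{I} holds for large $\theta$.

The continuous function $(W-\Wu)/s$ is positive at $t=0$, at $s=0$ and at $s=R^N$. By \eqref{I} it cannot have a first zero. So $W(\tau(t),t)/\tau(t)\ge c\tau(t)^{-\beta}\to\infty$ as $t\nearrow T$, contrary to the boundedness of $u$.
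\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
It suffices to approximate a radial $\ub_0\in X_M$. Choose $\beta$ with $\frac1{p_*}<\beta<\frac1p$. Let $\varrho$ be a smooth function on $[0,R^N]$ which is constant near $R^N$ and satisfies $\frac s2\le\varrho(s)\le s$. For small $\delta>0$ and any $\tau_0\in(0,1)$ put
\[u_0:=c_0\ub_0+\delta(\varrho(s)+\tau_0)^{-\beta},\]
where $c_0\in(0,1)$ is determined by $\io u_0=M$. Then $u_0\in X_M$, and $\|u_0-\ub_0\|_p\le C\delta$ uniformly in $\tau_0$, because $\beta p<1$.

If $\sigma>0$ and $a>1$, the solution blows up for small $\tau_0$ by Lemma \ref{lem:collapse}. In all other cases $p_*=\frac N2\min\{a,1\}$, and Lemma \ref{lem:morrey} applies with any exponent in $(\frac1{p_*},\beta)$. For small $\tau_0$ its conclusion is violated by $W(\tau_0,0)\ge2^{-\beta}\delta\tau_0^{1-\beta}$, so the solution blows up again.
\end{proof}

\end{document}
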